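\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{statement}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mA}{\mathcal A}
\newcommand{\mO}{\mathcal O}
\newcommand{\mS}{\mathcal S}
\newcommand{\bh}{\mathbf h}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Linearization of generalized discrete Toda lattices]
{Wave functions, pole orders and the linearization of generalized
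discrete Toda lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inoue, Lam and Pylyavskyy showed that the geometric $R$-matrix dynamics
on a toric network is linearized by an injective spectral map. We give a
short proof that uses one three-term recurrence on $\Z^2$ and the
Riemann--Roch theorem. The proof also determines the image of the
spectral map, and yields the theta function solution for all values of
the parameters.
\end{abstract}

\maketitle

\section{Introduction}

The generalized discrete Toda lattice of type $(n,m,k)$ was introduced by
Inoue, Lam and Pylyavskyy \cite{ILP}. Its variables are $mn$ complex
weights $q_{ij}$, placed where two families of closed wires on a torus
cross. One family has $m$ wires and the other has $N=\gcd(n,k)$.
Exchanging neighboring wires by the geometric $R$-matrix produces two
extended affine symmetric groups, and their translations are the time
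evolutions. The main theorem of \cite{ILP} says that a spectral map
$$
\phi: q\longmapsto([\D],c,O,A)
$$
is injective on a generic level set of the integrals of motion, and that
each time evolution adds a constant to the divisor class $[\D]$.

\medskip
We derive this theorem from the recurrence
$$
h_{i-1,j}=h_{i,j-1}+q_{ij}h_{ij},
$$
whose unknowns are rational functions on the spectral curve. At a special
point of the curve, consider the largest pole order of the $h_{ij}$ over
a half-plane of $\Z^2$, and move the boundary line of the half-plane.
Wherever the maximum jumps, one of the three terms is negligible along
that line, and the two-term recurrence that remains can be solved. This
locates all the jumps. The Riemann--Roch theorem then gives the degree of
$\D$ and the inverse of $\phi$. The dynamics needs almost no further
work, because $\D$ is determined by any one row or column of $(h_{ij})$,
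and each $R$-matrix leaves some row or column unchanged.

\medskip
The proof in \cite{ILP} expands the minors of a Lax matrix over families
of paths and adapts the computation of their divisors by van Moerbeke and
Mumford \cite{vMM}. It obtains injectivity from a theorem counting the
factorizations of the Lax matrix, and it finds the translation vector by
a separate determinant calculation. None of these steps is needed here,
and neither is a formula for the genus. A second route to such results is
the spectral transform of the dimer model \cite{KO,GK}. Its birationality
was proved by Fock \cite{Fock} with theta functions and Fay's identity,
and by George, Goncharov and Kenyon \cite{GGK} with a rational inverse.
George and Ramassamy \cite{GR} described the action of $R$-matrices on
dimer spectral data. That theory applies to many more graphs, and we use
none of its results. For $M=\gcd(n,m+k)>1$ our weights are not generic
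as dimer weights, since $M$ points at infinity of the curve coincide.

Several ideas below are borrowed. Recovering a difference operator from
one-dimensional Riemann--Roch spaces is the method of Krichever
\cite{Kr78,Kr85} and of \cite{vMM}. Obtaining a line bundle from a
filtered module is the method of Mumford \cite{Mum78}. Filtrations by
order of vanishing at the boundary points are used by Kenyon and Okounkov
\cite{KO} and by Fock \cite{Fock}, and the two-term equations along the
wires appear in \cite{KO}. Our divisors $\D_{ij}$ are Fock's discrete
Abel map for the honeycomb graph. Our theta formula is a gauge-fixed form
of his, and extends those of Iwao \cite{Iwao} and \cite{ILP}. The
contribution of this paper is the half-plane argument of
\S\ref{sec:key}, and the proof of the whole theorem from it.

\medskip
\noindent{\bf Outline.}
In \S\ref{sec:system} we define the dynamics and state the results.
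In \S\ref{sec:Lax} we introduce the spectral curve and the wave function,
and \S\ref{sec:proofLax} proves these preliminaries. The spectral map is
defined in \S\ref{sec:eigen} and inverted in \S\ref{sec:proofeigen}.
In \S\ref{sec:actions} we linearize the dynamics, and in
\S\ref{sec:theta} we solve the initial value problem. No result of
\cite{ILP} is assumed.

\section{The dynamical system}\label{sec:system}

\subsection{The geometric $R$-matrix}
Let $a=(a_j)_{j\in\Z}$ and $b=(b_j)_{j\in\Z}$ be $p$-periodic sequences.
Their {\it energies} are
$$
E_j=\sum_{r=j+1}^{j+p}b_{j+1}\cdots b_{r-1}\,a_{r+1}\cdots a_{j+p}.
$$
When no energy vanishes, set $R(a,b)=(b',a')$, where
$b'_j=b_jE_j/E_{j-1}$ and $a'_j=a_jE_{j-1}/E_j$. We need only the
following well-known identities; see \cite{KNY,LP}.

\begin{lem}\label{lem:R}
We have $a_jb_j=b'_ja'_j$ and $a_j+b_{j-1}=b'_j+a'_{j-1}$. The products
over a period satisfy $\prod a'=\prod a$ and $\prod b'=\prod b$.
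\end{lem}

A proof is included in \S\ref{sec:proofR}.

\subsection{Columns, rows and diagonals}\label{sec:dynamics}
Let $n\ge2$, $m\ge1$ and $1\le k\le n$, and put
$$
N=\gcd(n,k),\quad n'=n/N,\quad k'=k/N,\quad M=\gcd(n,m+k),\quad
\ell=mn/M.
$$
The phase space $\mM\simeq\C^{mn}$ consists of the arrays
$q=(q_{ij})_{(i,j)\in\Z^2}$ that are periodic under
$$
\Lambda=\Z\,(0,n)+\Z\,(m,k).
$$
The level sets of $i$, $j$ and $i+j$ are called {\it columns}, {\it rows}
and {\it diagonals}. These three functions map $\Lambda$ onto $m\Z$,
$N\Z$ and $M\Z$, with kernels generated by $(0,n)$, $(mn',0)$ and
$(\ell,-\ell)$. Hence
$$
\epsilon_i=\prod_{j=1}^nq_{ij},\qquad
\sigma_j=\prod_{i=1}^{mn'}q_{ij},\qquad
c_s=\sum_{i=1}^{\ell}q_{i,s+1-i}
$$
are periodic in their indices, with periods $m$, $N$ and $M$.

For $1\le r<m$, the map $s_r$ applies $R$ to the pair
$\bigl((q_{it})_t,(q_{i+1,t})_t\bigr)$ for every $i\equiv r\pmod m$.
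For $1\le r<N$, the map $\tilde s_{N-r}$ applies $R$ to the pair
$\bigl((q_{-t,j+1})_t,(q_{-t,j})_t\bigr)$ for every $j\equiv r\pmod N$.
The resulting arrays are $\Lambda$-periodic, because $R$ commutes with
shifts. We also set
$$
(\pi q)_{ij}=q_{i+1,j},\qquad(\tilde\pi q)_{ij}=q_{i,j-1}.
$$
These are the generators of the groups $W=\langle s_r,\pi\rangle$ and
$\tilde W=\langle\tilde s_r,\tilde\pi\rangle$ of \cite[\S2.2]{ILP},
written on the universal cover of the torus. The time evolutions are
\begin{align*}
e_r&=(s_r\cdots s_{m-1})(s_{r-1}\cdots s_{m-2})\cdots
(s_1\cdots s_{m-r})\,\pi^r&&(1\le r\le m),\\
\tilde e_r&=(\tilde s_r\cdots\tilde s_{N-1})
(\tilde s_{r-1}\cdots\tilde s_{N-2})\cdots
(\tilde s_1\cdots\tilde s_{N-r})\,\tilde\pi^r&&(1\le r\le N).
\end{align*}
A word in the generators is {\it defined} at $q$ if no energy vanishes at
any step, and statements about a word refer to such points. They form a
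Zariski open set, which is dense because it contains the positive arrays.

\subsection{Main results}
In \S\ref{sec:Lax} we attach to $q$ a polynomial $\psi(q)\in\C[x,y]$.
The first result is Corollary~\ref{cor:invariant}.

\begin{statement}
The polynomial $\psi(q)$ is invariant under $W$ and $\tilde W$.
\end{statement}

Let $f$ be {\it good} in the sense of Definition~\ref{def:good}. A generic
member of $\psi(\mM)$ is good, by Corollary~\ref{cor:generic}. The smooth
projective model $C_f$ of $\{f=0\}$ carries a point $P$, a set of $m$
{\it $A$-points} and a set of $N$ {\it $O$-points}. Let $g$ be its genus,
and let $R_A$ and $R_O$ be the sets of orderings of the $A$-points and of
the $O$-points. For a constant $\kappa\ne0$ determined by $f$, put
$\mS_f=\{c\in(\C^*)^M\mid c_1\cdots c_M=\kappa\}$. The second result is
Theorem~\ref{thm:phi}.

\begin{statement}
The spectral map
$\phi:\psi^{-1}(f)\to\Pic^g(C_f)\times\mS_f\times R_O\times R_A$
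is injective. For each $(c,O,A)$, the classes missing from its image form
the union of $mn$ explicit translates of the theta divisor.
\end{statement}

Put $\mA_r=rP-A_1-\dots-A_r$ and $\mO_r=rP-O_{N-r+1}-\dots-O_N$. The
linearization is proved in Theorem~\ref{thm:generators} and
Corollary~\ref{cor:linear}.

\begin{statement}
If $\phi(q)=([\D],c,O,A)$, then
$$
\phi(e_rq)=([\D-\mA_r],(c_{s+r})_s,O,A),\qquad
\phi(\tilde e_rq)=([\D+\mO_r],(c_{s-r})_s,O,A).
$$
The maps $s_r$ and $\tilde s_r$ act by adjacent transpositions on $A$ and
on $O$ respectively, and fix the other data.
\end{statement}

Finally, Theorem~\ref{thm:theta} expresses $\phi^{-1}$ by theta functions
for every $N$. The corresponding formula in \cite[\S8]{ILP} is
unconditional only for $N=1$.

\section{Lax matrix, spectral curve and wave function}\label{sec:Lax}

\subsection{The spectral curve}
Let $S(x)$ be the $n\times n$ matrix with $1$ in the positions $(j,j-1)$,
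with $x$ in the position $(1,n)$, and with zeros elsewhere. Put
$$
Q_i=\diag(q_{i1},\dots,q_{in})+S(x),\qquad
L(x)=Q_1\cdots Q_mS(x)^k,\qquad\psi(q)=\det(L(x)-y).
$$
We shall use the functions
$$
v=y^{n'}/x^{k'},\qquad w=y^{n/M}/x^{(m+k)/M},\qquad u=w-1.
$$

Let $T$ be the triangle with vertices $(0,n)$, $(k,0)$ and $(m+k,0)$. Its
{\it upper edge} joins $(0,n)$ to $(m+k,0)$. Let $V$ be the affine space
of polynomials $f=\sum_{(a,b)\in T}f_{ab}x^ay^b$ whose terms on the upper
edge add up to $(-1)^n(y^{n/M}-x^{(m+k)/M})^M$. The terms of $f\in V$ on
the other two edges add up to $x^k\alpha(x)$ and $x^k\beta(v)$, for
polynomials $\alpha$ and $\beta$ of degrees $m$ and $N$. Set
$$
\kappa=(-1)^{n+1}\sum_{na+(m+k)b=n(m+k)-M}f_{ab}.
$$

\begin{definition}\label{def:good}
A polynomial $f\in V$ is {\it good} if
\begin{enumerate}
\item[(a)] $f$, $\partial_xf$ and $\partial_yf$ have no common zero in
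$(\C^*)^2$;
\item[(b)] the roots of $\alpha$ and of $\beta$ are simple and nonzero;
\item[(c)] $\kappa\ne0$.
\end{enumerate}
\end{definition}

These are the genericity assumptions of \cite[\S3.4]{ILP}, where $\kappa$
appears, up to sign, as $f_c$.

\begin{prop}\label{prop:curve}
We have $\psi(\mM)\subset V$, and the good polynomials contain a dense
open subset of $V$. A good $f$ is irreducible, the plane curve $\{f=0\}$
is smooth where $x\ne0$, and on $C_f$ we have
\begin{equation}\label{eq:xy}
(x)=n'\sum_{j=1}^NO_j-nP,\qquad
(y)=k'\sum_{j=1}^NO_j+\sum_{i=1}^mA_i-(m+k)P
\end{equation}
for distinct points $A_i,O_j,P$. The values $x(A_i)$ are the roots of
$\alpha$, and the values $v(O_j)$ are the roots of $\beta$. At $P$ the
function $u$ is a local parameter, and
\begin{equation}\label{eq:atP}
x\sim\kappa^{n/M}u^{-n},\qquad y\sim\kappa^{(m+k)/M}u^{-m-k}.
\end{equation}
\end{prop}

Here $\sim$ means that the ratio of the two sides tends to $1$. The proof
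is in \S\ref{sec:proofcurve}.

\subsection{The wave function}
From now on $f$ is good and $K=\C(C_f)$. A {\it wave function} for
$q\in\mM$ is a nonzero array $h:\Z^2\to K$ such that
\begin{gather}
h_{i-1,j}=h_{i,j-1}+q_{ij}h_{ij},\label{eq:wave}\\
h_{i,j-n}=x\,h_{ij},\qquad h_{i-m,j-k}=y\,h_{ij}.\label{eq:floquet}
\end{gather}
Along rows and diagonals, \eqref{eq:floquet} gives
\begin{equation}\label{eq:vw}
h_{i-mn',j}=v\,h_{ij},\qquad h_{i-\ell,j+\ell}=w\,h_{ij}.
\end{equation}

\begin{lem}\label{lem:wave}
An array $q\in\mM$ has a wave function if and only if $\psi(q)=f$. The
wave function is then unique up to a factor in $K^*$.
\end{lem}

The proof is in \S\ref{sec:proofwave}.

\section{Proofs from Sections \ref{sec:system} and \ref{sec:Lax}}
\label{sec:proofLax}

\subsection{Proof of Lemma \ref{lem:R}}\label{sec:proofR}
The multiplicative identities are immediate. In $a_jE_{j-1}-b_jE_j$ all
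but two terms cancel, leaving $\delta=\prod a-\prod b$. Therefore
$b'_j=a_j-\delta/E_{j-1}$ and $a'_{j-1}=b_{j-1}+\delta/E_{j-1}$, and we
add these equations. \qed

\subsection{Proof of Proposition \ref{prop:curve}}\label{sec:proofcurve}
Conjugation by $\diag(t,t^2,\dots,t^n)$ takes $S(t^n)$ to $tS(1)$. It
takes $L(t^n)$ to a matrix polynomial involving only $t^k,\dots,t^{m+k}$,
with leading coefficient $S(1)^{m+k}$. So every monomial $x^ay^b$ of
$\psi(q)$ satisfies $k(n-b)\le na\le(m+k)(n-b)$, that is, $(a,b)\in T$.
The permutation matrix $S(1)^{m+k}$ has $M$ cycles of length $n/M$, which
gives the required terms on the upper edge. Thus $\psi(q)\in V$.

Condition (a) is constructible. It holds on a dense subset of $V$,
because $f-\lambda x^k$ satisfies it unless $\lambda$ is one of the
finitely many critical values of $x^{-k}f$ on $(\C^*)^2$. Condition (b)
is open and nonempty. So is (c), provided that the sum defining $\kappa$
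has a term. To find one, triangulate $T$ into lattice triangles of area
$1/2$, and take the third vertex of a triangle with a side on the upper
edge.

Now let $f$ be good. Choose $z=x^ay^b$ with $na+(m+k)b=-M$. Then $(z,w)$
are coordinates on $(\C^*)^2$, and up to powers of $w$ we have
$x=z^{-n/M}$ and $y=z^{-(m+k)/M}$. Moreover
$$
(-1)^nx^{-m-k}f=u^M+zF(z,w),\qquad F\in\C[z,w^{\pm1}],\quad
F(0,1)=-\kappa.
$$
By the implicit function theorem there is a branch $P$ through
$(z,w)=(0,1)$, with local parameter $u$ and $z\sim u^M/\kappa$. This
gives \eqref{eq:atP}. The function $x$ has degree at least $n$ on the
component containing $P$, while $\pm f$ is monic of degree $n$ in $y$.
Hence $f$ is irreducible, and $P$ is the only pole of $x$ and of $y$.

Next choose $z=x^ay^b$ with $na+kb=N$. Then $(z,v)$ are coordinates, and
$x^{-k}f\equiv\beta(v)$ modulo $z\,\C[z,v^{\pm1}]$. Each root of $\beta$
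gives a branch $O_j$ with local parameter $z$, where $x$ and $y$ vanish
to orders $n'$ and $k'$. These branches account for all $n$ zeros of $x$.
The other zeros of $y$ are the points $A_i$ with $y=\alpha(x)=0$. By (b)
the plane curve is smooth there, with local parameter $y$. \qed

\subsection{Proof of Lemma \ref{lem:wave}}\label{sec:proofwave}
In terms of the vectors $\bh_i=(h_{i1},\dots,h_{in})^{\mathrm T}$,
equations \eqref{eq:wave} and \eqref{eq:floquet} read
$$
\bh_{i-1}=Q_i\bh_i,\qquad y\,\bh_{i+m}=S(x)^k\bh_i.
$$
So $\bh_0$ determines $h$, and $L(x)\bh_0=y\bh_0$. Conversely, every
solution $\bh_0$ of this equation extends to a solution of the whole
system, because $Q_{i+m}S(x)^k=S(x)^kQ_i$. A nonzero solution over $K$
exists exactly when $f$ divides $\psi(q)$. This means $\psi(q)=f$, as
both lie in $V$. The eigenspace is then a line, since $y$ is a simple
root of the irreducible polynomial $f(x,\cdot)$. \qed

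\section{The spectral map}\label{sec:eigen}

For a divisor $F$ we write $\mL(F)=\{\eta\in K^*\mid(\eta)+F\ge0\}\cup\{0\}$.
The indices of $A\in R_A$, $O\in R_O$ and $c\in\mS_f$ are extended
periodically to $\Z$. Given $A$, $O$ and a divisor $\D$, define divisors
$\D_{ij}$ by $\D_{00}=\D$ and
\begin{equation}\label{eq:D}
\D_{i-1,j}=\D_{ij}+P-A_i,\qquad\D_{i,j-1}=\D_{ij}+P-O_j.
\end{equation}
By \eqref{eq:xy},
\begin{equation}\label{eq:Dperiod}
\D_{i,j-n}=\D_{ij}-(x),\qquad\D_{i-m,j-k}=\D_{ij}-(y).
\end{equation}
All our results follow from the next proposition, which is proved in
\S\ref{sec:key}.

\begin{prop}\label{prop:key}
Let $h$ be a wave function for $q\in\psi^{-1}(f)$. The equations
$$
x(A_i)=(-1)^n\epsilon_i(q),\qquad v(O_j)=\sigma_j(q)
$$
define orderings $A\in R_A$ and $O\in R_O$, and $c=(c_s(q))_s$ lies in
$\mS_f$. There is a divisor $\D$ of degree $g$ such that, for all
$(i,j)$:
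\begin{enumerate}
\item[(i)] $h_{ij}\ne0$, and $(h_{ij})+\D_{ij}$ is effective and contains
none of $P$, $A_i$, $O_j$;
\item[(ii)] $h_{i-1,j}/h_{ij}\sim h_{i,j-1}/h_{ij}\sim c_{i+j-1}/u$ at $P$;
\item[(iii)] $\mL(\D_{ij}-P)=0$;
\item[(iv)] $\D_{ij}$ is the smallest divisor $F$ with
$h_{i,j-t}\in\mL(F+tP)$ for all $t\ge0$, and also the smallest with
$h_{i-t,j}\in\mL(F+tP)$ for all $t\ge0$.
\end{enumerate}
\end{prop}

By (iv), $h$ determines $\D$, and rescaling $h$ changes $\D$ by a
principal divisor. We may therefore define the {\it spectral map} by
$\phi(q)=([\D],c,O,A)$.

\begin{remark}
This is the map of \cite[\S5]{ILP}. There the eigenvector $\bh_0$ is
scaled so that $h_{0n}=1$, and one takes the least effective divisor $F$
with
$$
(h_{0j})+F\ge O_{j+1}+\dots+O_n-(n-j)P\qquad(1\le j<n).
$$
The divisor $\D_{0n}$ is such an $F$, by (i). For any such $F$ the
inequalities extend to all $j\le n$ by \eqref{eq:xy} and
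\eqref{eq:floquet}, so $F\ge\D_{0n}$ by (iv). Finally $[\D_{0n}]=[\D]$
by \eqref{eq:Dperiod}.
\end{remark}

\begin{thm}\label{thm:phi}
For good $f$, the map $\phi$ is a bijection from $\psi^{-1}(f)$ onto the
set of $([\D],c,O,A)\in\Pic^g(C_f)\times\mS_f\times R_O\times R_A$ such
that
\begin{equation}\label{eq:admissible}
\mL(\D_{ij}-P)=0\qquad\text{for all }(i,j)\in\Z^2.
\end{equation}
\end{thm}

The proof is in \S\ref{sec:proofphi}. By \eqref{eq:Dperiod} there are
only $mn$ conditions in \eqref{eq:admissible}. Each removes a translate
of the theta divisor, that is, of the locus of effective classes of
degree $g-1$. The conditions with $i=0$ imply that $\D_{0n}$ is regular
in the sense of \cite{ILP}.

\begin{cor}\label{cor:generic}
Every good polynomial lies in $\psi(\mM)$. Hence a generic member of
$\psi(\mM)$ is good, and $\psi(q)$ is good on a dense open subset of
$\mM$.
\end{cor}

\begin{proof}
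Finitely many translates of the theta divisor cannot cover
$\Pic^g(C_f)$, so $\psi^{-1}(f)$ is nonempty. The rest follows from
Proposition~\ref{prop:curve}.
\end{proof}

\section{Proofs from Section \ref{sec:eigen}}\label{sec:proofeigen}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}
The {\it pole order} of $\eta\in K$ at $X\in C_f$ is $-\ord_X\eta$, and
is $-\infty$ if $\eta=0$. Define a divisor $\D_{ij}$ by letting the
coefficient of $X$ be the largest pole order at $X$ of the functions
$h_{ab}$, where $(a,b)$ ranges over
$$
\begin{cases}
a\le i&\text{if $X$ is an $A$-point},\\
b\le j&\text{if $X$ is an $O$-point},\\
a+b\ge i+j&\text{if $X=P$},\\
\Z^2&\text{otherwise}.
\end{cases}
$$
By \eqref{eq:xy} and \eqref{eq:floquet}, translating $(a,b)$ by
$(\lambda_1,\lambda_2)\in\Lambda$ raises the pole order in these four
cases by
\begin{equation}\label{eq:slopes}
\lambda_1/m,\qquad\lambda_2/N,\qquad-\lambda_1-\lambda_2,\qquad0.
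\end{equation}
There are finitely many $\Lambda$-orbits, and each meets every
half-plane. So the maxima are integers, and almost all are zero. By
construction $h_{ij}\in\mL(\D_{ij})$.

\medskip\noindent{\it Step 1: the $A$-points.}
Fix an $A$-point $X$. Its coefficient in $\D_{ij}$ is a nondecreasing
function $\mu(i)$, and $\mu(i+m)=\mu(i)+1$ by \eqref{eq:slopes}. So
$\mu(i)-\mu(i-1)$ equals $1$ for one residue $i$ modulo $m$, and $0$ for
the others. Take $i$ in this residue class, and let $\xi_b$ be the
Laurent coefficient of $h_{ib}$ of order $-\mu(i)$ at $X$. Some $\xi_b$
is nonzero. The functions $h_{i-1,b}$ have smaller pole order, so
\eqref{eq:wave} and \eqref{eq:floquet} give
$$
\xi_{b-1}=-q_{ib}\,\xi_b,\qquad\xi_{b-n}=x(X)\,\xi_b.
$$
It follows that $(-1)^n\epsilon_i=x(X)\ne0$, and then that every $\xi_b$
is nonzero. Since $x$ separates the $m$ points $X$, they give $m$
different residues. This is the ordering $A$, with $X=A_i$.

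\medskip\noindent{\it Step 2: the $O$-points.}
The coefficient of an $O$-point $X$ is a nondecreasing function $\mu(j)$
with $\mu(j+N)=\mu(j)+1$. Take $j$ with $\mu(j)>\mu(j-1)$, and let
$\xi_a$ be the Laurent coefficient of $h_{aj}$ of order $-\mu(j)$. Now
\eqref{eq:wave} and \eqref{eq:vw} give
$$
\xi_{a-1}=q_{aj}\,\xi_a,\qquad\xi_{a-mn'}=v(X)\,\xi_a.
$$
As before, $\sigma_j=v(X)\ne0$ and every $\xi_a$ is nonzero. Since $v$
separates the $O$-points, we obtain the ordering $O$, with $X=O_j$.

\medskip\noindent{\it Step 3: the point $P$.}
The coefficient of $P$ is a nonincreasing function $\mu(s)$ of $s=i+j$,
and $\mu(s+M)=\mu(s)-M$. Suppose that $\mu(s)>\mu(s+1)$. By
\eqref{eq:wave}, all $h_{ab}$ with $a+b=s$ have the same coefficient
$\gamma_s$ of $u^{-\mu(s)}$, and $\gamma_s\ne0$. Take $i+j=s+1$ and sum
\eqref{eq:wave} over one period of this diagonal. The sum telescopes, and
\eqref{eq:vw} gives
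\begin{equation}\label{eq:telescope}
u\,h_{i,j-1}=h_{i-\ell,j+\ell-1}-h_{i,j-1}
=\sum_{t=0}^{\ell-1}q_{i-t,j+t}\,h_{i-t,j+t}.
\end{equation}
Hence $\mu(s)-1\le\mu(s+1)$. Thus $\mu$ drops by at most $1$ at each
step, and by $M$ in $M$ steps, so it drops by exactly $1$ at each step.
The leading coefficients in \eqref{eq:telescope} now give
$\gamma_s=c_s\gamma_{s+1}$ for all $s$, which proves (ii).

Applying (ii) to $x=h_{00}/h_{0n}$ and $y=h_{00}/h_{mk}$, and comparing
with \eqref{eq:atP}, we find that $(c_1\cdots c_M)^p=\kappa^p$ for
$p=n/M$ and for $p=(m+k)/M$. These exponents are coprime, so
$c\in\mS_f$. Steps 1--3 also prove \eqref{eq:D} and (i), with
$\D=\D_{00}$.

\medskip\noindent{\it Step 4: the Riemann--Roch spaces.}
We claim that, for $d\ge-1$,
\begin{equation}\label{eq:basis}
\mL(\D_{ij}+dP)=\bigoplus_{t=0}^d\C\,h_{i,j-t}
=\bigoplus_{t=0}^d\C\,h_{i-t,j}.
\end{equation}
Both families lie in $\mL(\D_{ij}+dP)$ by \eqref{eq:D}. Each is linearly
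independent, since its members have distinct pole orders at $P$. So it
suffices to show that the first family spans.

Let $J$ be the $\C$-span of the column $(h_{ib})_{b\in\Z}$. By
\eqref{eq:wave} it is also the span of all $h_{ab}$ with $a\le i$. By
\eqref{eq:floquet} it is therefore a module over
$B=\C[x^{\pm1},y]/(f)$, generated by $h_{i1},\dots,h_{in}$. The ring $B$
is the coordinate ring of the smooth curve
$U=C_f\setminus\{P,O_1,\dots,O_N\}$. A fractional ideal of a Dedekind
domain is determined by its valuations, so $J$ contains every function
whose pole order at each $X\in U$ is at most the largest pole order at
$X$ occurring in $J$. That largest order is the coefficient of $X$ in
$\D_{ij}$. Hence $\mL(\D_{ij}+dP)\subset J$.

Write a nonzero $\eta\in\mL(\D_{ij}+dP)$ as
$\sum_{b=b_1}^{b_2}\xi_bh_{ib}$, with constants $\xi_b$ and
$\xi_{b_1}\xi_{b_2}\ne0$. At $P$ the first term has larger pole order
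than all the others, which forces $b_1\ge j-d$. At $O_{b_2}$ the last
term has larger pole order than all the others. This order exceeds the
coefficient of $O_{b_2}$ in $\D_{ib}$ for every $b<b_2$, which forces
$b_2\le j$. This proves \eqref{eq:basis}.

The case $d=-1$ is (iii). For large $d$, the Riemann--Roch theorem gives
$d+1=\deg\D+d+1-g$, so $\deg\D=g$. Finally, $\D_{ij}$ satisfies both
conditions in (iv). If $F$ satisfies either one, then
$\mL(\D_{ij}+dP)\subset\mL(F+dP)$ by \eqref{eq:basis}. For large $d$ the
system $|\D_{ij}+dP|$ has no base points, so $\D_{ij}\le F$. \qed

\subsection{Proof of Theorem \ref{thm:phi}}\label{sec:proofphi}
Every value of $\phi$ satisfies \eqref{eq:admissible}, by
Proposition~\ref{prop:key}(iii). Conversely, fix $(\D,c,O,A)$ satisfying
\eqref{eq:admissible}, and let $\mu$ be the coefficient of $P$ in $\D$.
We have $\mL(\D_{ij})\ne0$ since $\deg\D_{ij}=g$. So by
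\eqref{eq:admissible}, taking the coefficient of $u^{i+j-\mu}$ at $P$ is
an isomorphism $\mL(\D_{ij})\to\C$. Define $\gamma_s$ by $\gamma_0=1$ and
$\gamma_s=c_s\gamma_{s+1}$, and let $h_{ij}\in\mL(\D_{ij})$ be the
function with coefficient $\gamma_{i+j}$.

The functions $h_{i-1,j}$ and $h_{i,j-1}$ lie in $\mL(\D_{ij}+P)$ and
have the same leading term at $P$. Their difference therefore lies in
$\mL(\D_{ij})=\C h_{ij}$, and we can define constants
\begin{equation}\label{eq:inverse}
q_{ij}=(h_{i-1,j}-h_{i,j-1})/h_{ij}.
\end{equation}
The two sides of each equation in \eqref{eq:floquet} lie in the same
one-dimensional space, by \eqref{eq:Dperiod}. They have the same leading
term, by \eqref{eq:atP} and $\gamma_{s-M}=\kappa\gamma_s$. Thus
\eqref{eq:floquet} holds, $q$ is $\Lambda$-periodic, and $h$ is a wave
function for $q$. Lemma~\ref{lem:wave} gives $\psi(q)=f$.

Let $(\D',c',O',A')$ be the data that Proposition~\ref{prop:key} attaches
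to $h$. Part (iv) gives $\D'_{ij}\le\D_{ij}$. Both divisors have degree
$g$, so they are equal for all $(i,j)$. Hence $\D'=\D$, and \eqref{eq:D}
gives $O'=O$ and $A'=A$. Part (ii) gives $c'=c$. So
$\phi(q)=([\D],c,O,A)$.

For injectivity, take any point of $\psi^{-1}(f)$ with this image. Scale
its wave function so that the associated divisor is $\D$ and the entry at
$(0,0)$ has leading coefficient $1$ at $P$. By (i) and (ii), it is the
array $h$ just constructed. The point is therefore given by
\eqref{eq:inverse}. \qed

\section{Actions on the spectral data}\label{sec:actions}

\subsection{The generators}

\begin{thm}\label{thm:generators}
Let $f$ be good. The generators of $W$ and $\tilde W$ preserve
$\psi^{-1}(f)$, and act on $\phi(q)=([\D],c,O,A)$ as follows.
\begin{enumerate}
\item[(i)] The shifts act by
\begin{align*}
\phi(\pi q)&=([\D-P+A_1],(c_{s+1})_s,O,(A_{i+1})_i),\\
\phi(\tilde\pi q)&=([\D+P-O_N],(c_{s-1})_s,(O_{j-1})_j,A).
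\end{align*}
\item[(ii)] The map $s_r$ exchanges $A_r$ and $A_{r+1}$, and the map
$\tilde s_{N-r}$ exchanges $O_r$ and $O_{r+1}$. Neither changes anything
else.
\end{enumerate}
\end{thm}

\begin{proof}
Let $h$ be a wave function for $q$.

(i) The arrays $(h_{i+1,j})$ and $(h_{i,j-1})$ are wave functions for
$\pi q$ and $\tilde\pi q$. By Proposition~\ref{prop:key}(iv), their
divisors are $\D_{1,0}$ and $\D_{0,-1}$. The remaining data are read off
from $\epsilon_i$, $\sigma_j$ and $c_s$.

(ii) Eliminating column $i$, or row $j$, from \eqref{eq:wave} gives
\begin{align}
h_{i-1,j}&=h_{i+1,j-2}+(q_{ij}+q_{i+1,j-1})\,h_{i+1,j-1}
+q_{ij}q_{i+1,j}\,h_{i+1,j},\label{eq:twocolumns}\\
h_{i,j-1}&=h_{i-2,j+1}-(q_{ij}+q_{i-1,j+1})\,h_{i-1,j+1}
+q_{ij}q_{i,j+1}\,h_{i,j+1}.\label{eq:tworows}
\end{align}
Lemma~\ref{lem:R} says that $s_r$ preserves the coefficients of
\eqref{eq:twocolumns} for $i\equiv r\pmod m$, and that $\tilde s_{N-r}$
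preserves those of \eqref{eq:tworows} for $j\equiv r\pmod N$.

Let $q'=s_rq$. Change $h$ only in the columns $i\equiv r$, by setting
$$
h'_{ij}=h_{i+1,j-1}+q'_{i+1,j}h_{i+1,j}.
$$
Then \eqref{eq:floquet} still holds. Equation \eqref{eq:wave} for
$(q',h')$ holds at $(i+1,j)$ by definition, holds at $(i,j)$ by
\eqref{eq:twocolumns}, and is unchanged elsewhere. So $h'$ is a wave
function for $q'$, and $\psi(q')=f$. Column $0$ has not changed, so
neither has $\D$, by Proposition~\ref{prop:key}(iv). The sums
$q_{ij}+q_{i+1,j-1}$ and the products $q_{ij}q_{i+1,j}$ are preserved,
and hence so are all $c_s$ and $\sigma_j$. By Lemma~\ref{lem:R},
$\epsilon_r$ and $\epsilon_{r+1}$ are exchanged.

For $q'=\tilde s_{N-r}q$, change $h$ only in the rows $j\equiv r$, by
setting
$$
h'_{ij}=h_{i-1,j+1}-q'_{i,j+1}h_{i,j+1}.
$$
This is a wave function for $q'$ by \eqref{eq:tworows}. Row $0$ has not
changed, so neither has $\D$. This time all $c_s$ and $\epsilon_i$ are
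preserved, while $\sigma_r$ and $\sigma_{r+1}$ are exchanged.
\end{proof}

\subsection{The time evolutions}

\begin{cor}\label{cor:linear}
In the notation of Theorem~\ref{thm:generators},
$$
\phi(e_rq)=([\D-\mA_r],(c_{s+r})_s,O,A),\qquad
\phi(\tilde e_rq)=([\D+\mO_r],(c_{s-r})_s,O,A).
$$
\end{cor}

\begin{proof}
The map $\pi^r$ subtracts $\mA_r$ from $\D$, shifts $c$ by $r$, and
replaces $A$ by $(A_{r+1},\dots,A_m,A_1,\dots,A_r)$. The remaining
factors of $e_r$ act only on $A$. Read from right to left, their $r$
blocks return $A_1,\dots,A_r$ to the positions $1,\dots,r$. The same
argument applies to $\tilde e_r$, because $\tilde\pi$ and $\tilde s_t$
act on $(O_N,\dots,O_1)$ as $\pi$ and $s_t$ act on $(A_1,\dots,A_m)$.
\end{proof}

\begin{cor}\label{cor:invariant}
The map $\psi$ is invariant under $W$ and $\tilde W$ on all of $\mM$.
The $s_r$ and the $\tilde s_r$ satisfy the Coxeter relations of
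$\mathfrak S_m$ and $\mathfrak S_N$. The groups $W$ and $\tilde W$
commute, and so do all the time evolutions.
\end{cor}

\begin{proof}
These are identities between rational maps, so by
Corollary~\ref{cor:generic} it is enough to check them where $\psi(q)$ is
good. There they follow from Theorem~\ref{thm:generators},
Corollary~\ref{cor:linear} and the injectivity of $\phi$.
\end{proof}

\section{Theta function solution}\label{sec:theta}

\subsection{Classical facts}
Choose a symplectic basis of $H_1(C_f,\Z)$. Let $\Omega$ be the period
matrix, $\Theta$ the Riemann theta function, and
$\iota:\tilde C_f\to\C^g$ the Abel map on the universal cover. Fix lifts
of $P$, of the $A$-points and of the $O$-points, and denote them by the
same letters. We use two facts; see \cite[Ch.~II, \S3 and Ch.~IIIb,
\S1]{Tata}. For $g=0$ they hold with $\Theta=1$.

\begin{enumerate}
\item (Riemann's theorem.) There is $\Delta\in\C^g$ with the following
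property. Suppose that $\deg F=g$, that $\dim\mL(F)=1$, and that
$Z\equiv\iota(F)-\Delta$ modulo periods. Then the zero divisor of
$X\mapsto\Theta(Z-\iota(X))$ is the preimage of the effective divisor
equivalent to $F$.
\item Let $\mathcal E$ be the prime form and let $Y$ be an $A$-point.
Then $\mathcal E(X,Y)/\mathcal E(X,P)$ is a meromorphic function of
$X\in\tilde C_f$, whose divisor is the preimage of $Y-P$. For $Z$ as in
(1), its product with
$\Theta(Z+\iota(P-Y)-\iota(X))/\Theta(Z-\iota(X))$ descends to $C_f$.
\end{enumerate}
Let $\chi_Y$ be the constant multiple of
$\mathcal E(X,Y)/\mathcal E(X,P)$ for which $\chi_Y\sim1/u$ at the chosen
lift of $P$.

\subsection{Inverting the spectral map}
Let $\phi(q)=([\D],c,O,A)$, choose $Z\equiv\iota(\D)-\Delta$, and put
$$
Z_{ij}=Z+\iota(\D_{ij}-\D),\qquad\tau_{ij}=\Theta(Z_{ij}-\iota(P)).
$$
Here $\D_{ij}-\D$ is supported on the points whose lifts we have fixed.

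\begin{thm}\label{thm:theta}
For good $f$ and $q\in\psi^{-1}(f)$, no $\tau_{ij}$ vanishes, and
\begin{equation}\label{eq:theta}
q_{ij}=c_{i+j-1}\,\chi_{A_i}(O_j)\,
\frac{\tau_{ij}\,\tau_{i-1,j-1}}{\tau_{i-1,j}\,\tau_{i,j-1}}.
\end{equation}
The image of $q$ under $\prod_re_r^{t_r}\prod_r\tilde e_r^{\tilde t_r}$
is given by the same formula, after the substitutions
$$
Z\mapsto Z-\sum_rt_r\,\iota(\mA_r)+\sum_r\tilde t_r\,\iota(\mO_r),\qquad
c_s\mapsto c_{s+\sum_rrt_r-\sum_rr\tilde t_r}.
$$
\end{thm}

\begin{proof}
By Riemann's theorem, $\Theta(Z_{ij}-\iota(X))$ has zero divisor
$(h_{ij})+\D_{ij}$. This divisor does not contain $P$, so
$\tau_{ij}\ne0$. We claim that
$$
\frac{h_{i-1,j}}{h_{ij}}(X)=c_{i+j-1}\,\chi_{A_i}(X)\,
\frac{\tau_{ij}}{\tau_{i-1,j}}\,
\frac{\Theta(Z_{i-1,j}-\iota(X))}{\Theta(Z_{ij}-\iota(X))}.
$$
Indeed, both sides are rational functions on $C_f$. They have the same
divisor by \eqref{eq:D}, and the same leading term at $P$ by
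Proposition~\ref{prop:key}(ii).

Now put $X=O_j$. The function $h_{i,j-1}/h_{ij}$ vanishes there, by
Proposition~\ref{prop:key}(i) and \eqref{eq:D}. So the left side equals
$q_{ij}$, by \eqref{eq:wave}. On the right we use
$Z_{aj}-\iota(O_j)=Z_{a,j-1}-\iota(P)$ for $a=i-1,i$, and obtain
\eqref{eq:theta}. The last assertion follows from
Corollary~\ref{cor:linear}.
\end{proof}

\begin{remark}
Let $N=1$, and write $n\,\iota(P-O_1)=a+\Omega b$ with $a,b\in\Z^g$.
Multiplying \eqref{eq:theta} over $j=1,\dots,n$ and using the
quasi-periodicity of $\Theta$, we get
$$
\chi_{A_i}(O_1)^n=\kappa^{-n/M}\epsilon_i\,
\exp\bigl(2\pi\sqrt{-1}\;b\cdot\iota(P-A_i)\bigr).
$$
Up to sign conventions, this recovers the constant of
\cite[\S8.2]{ILP}, which is given there as an $n$-th root.
\end{remark}

\begin{example}
Let $(n,m,k)=(2,2,2)$, so that $N=M=2$. Then $c_1=q_{11}+q_{22}$,
$c_2=q_{12}+q_{21}$ and $\kappa=c_1c_2$. In terms of $t=y/x-x$, the
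spectral curve is $\kappa x=(t-\sigma_1)(t-\sigma_2)$, which has genus
$0$. The points $P$, $A_i$, $O_j$ are at
$t=\infty,-\epsilon_i,\sigma_j$, and $u=t/x\sim\kappa/t$ at $P$. Thus
$\chi_{A_i}=(t+\epsilon_i)/\kappa$, and \eqref{eq:theta} reads
$$
q_{ij}=c_{i+j-1}(\epsilon_i+\sigma_j)/\kappa.
$$
For $i=j=1$ this is the identity $\epsilon_1+\sigma_1=q_{11}c_2$. For
good $f$ the matrix $(\epsilon_i+\sigma_j)$ has rank two. So when $N>1$
the constant $\chi_{A_i}(O_j)$ need not be a function of $i$ times a
function of $j$, in contrast to the conditional formula of
\cite[\S8.3]{ILP}.
\end{example}

\end{document}
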